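# First order Mean Field Games in the Heisenberg group: a proof by perturbation of the cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Mannucci, Marchi and Tchou on first order Mean Field Games in the Heisenberg group $\mathbb H^1$: the system has a weak solution with bounded density, and this solution is a Lagrangian (mild) one. One argument covers the periodic and the non periodic case. It rests on a comparison lemma for the continuity equation, obtained by perturbing the running cost of the control problem. Vanishing viscosity, subelliptic estimates, stochastic calculus and the superposition principle are not needed. The proof also shows that the optimal trajectory is unique for almost every initial point, and that in every weak solution the population is transported by these trajectories.

**Keywords:** Mean Field Games, Heisenberg group, noncoercive Hamiltonian, continuity equation, optimal flow, semiconcavity.

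**2020 AMS Subject classification:** 35Q89, 49N80, 49L25, 35R03.

## 1. Introduction

This paper concerns deterministic Mean Field Games (MFG) whose state space is the Heisenberg group $\mathbb H^1$. MFG were introduced by Lasry and Lions [LL] and by Huang, Malhamé and Caines [HMC] to describe equilibria among a continuum of identical agents; see [C] for an introduction. In $\mathbb H^1$ the state has three components, but at each point an agent has only two directions of motion.

The system under study is

$$
\begin{cases}
(i)\quad -\partial_t u+\frac12|D_{\mathcal H}u|^2=F[m_t](x)&\text{in }\mathbb H^1\times(0,T),\\
(ii)\quad \partial_t m-\operatorname{div}_{\mathcal H}(m\,D_{\mathcal H}u)=0&\text{in }\mathbb H^1\times(0,T),\\
(iii)\quad m(\cdot,0)=m_0,\quad u(\cdot,T)=G[m_T]&\text{on }\mathbb H^1,
\end{cases}
\tag{1.1}
$$

where the horizontal operators $D_{\mathcal H}$ and $\operatorname{div}_{\mathcal H}$ are recalled in Section 2. An agent at $x$ at time $t$ selects a control $\alpha\in L^2(t,T;\mathbb R^2)$ and moves according to

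$$
\gamma'(s)=B(\gamma(s))\alpha(s),\qquad \gamma(t)=x,\qquad
B(x):=\begin{pmatrix}1&0\\0&1\\-x_2&x_1\end{pmatrix}.
\tag{1.2}
$$

The agent pays

$$
\int_t^T\Big(\tfrac12|\alpha(s)|^2+F[m_s](\gamma(s))\Big)ds+G[m_T](\gamma(T)).
\tag{1.3}
$$

Two features set (1.1) apart from the classical systems. The matrix $BB^T$ is singular everywhere, so the Hamiltonian $\frac12|B(x)^Tp|^2$ is neither coercive nor strictly convex. Moreover, the coefficients are unbounded.

Mannucci, Marchi and Tchou [MMT1, Theorems 3.1 and 7.1] proved that (1.1) has a weak solution with bounded density, which is also mild in the sense of Cannarsa and Capuani [CC]. Their periodic proof adds a horizontal viscosity, and requires subelliptic Schauder estimates, two uniqueness theorems for degenerate Fokker–Planck equations and a stochastic representation. Their non periodic proof uses three approximations: a completion of $B$, a Euclidean viscosity and a truncation. In both cases, mildness comes from an optimal synthesis and from the superposition principle [AGS, Theorem 8.2.1], which they adapt to periodic measures. The two cases were taken up again in [MMT2] and [CMMT], still by vanishing viscosity and superposition. The uniqueness of the optimal trajectory for almost every initial point is left open in [MMT1].

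For the coercive case we refer to [C, CH], and for other noncoercive models to [AMMT, CM, MMMT]. Existence has also been obtained through numerical schemes, in [GS] for Lagrangian equilibria with control-affine dynamics and in [CCS] for Hamiltonians of class $C^{1,1}$. A Lagrangian equilibrium does not by itself provide the bounded density required in [MMT1].

Our aim is to prove the two theorems of [MMT1] without approximating the system. Freeze the couplings, let $u$ be the value function, and let $\mu_t$ be the distribution at time $t$ of agents who move optimally. Add $\lambda\varphi$ to the running cost, where $\lambda>0$ and $\varphi\ge0$ is a test function, and call $u_\lambda$ the new value function. The quotient $w_\lambda=(u_\lambda-u)/\lambda$ satisfies

$$
-\partial_tw_\lambda+D_{\mathcal H}u\cdot D_{\mathcal H}w_\lambda\le\varphi,
\qquad
\lim_{\lambda\to0^+}\int w_\lambda(x,0)\,m_0(x)\,dx=\int_0^T\!\!\int\varphi\,d\mu_t\,dt.
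$$

Using $w_\lambda$ as a test function, we find that $\mu$ lies below every nonnegative, locally bounded supersolution of the continuity equation (Lemma 5.1). This has two consequences.

- By semiconcavity, $\|m_0\|_\infty e^{\kappa t}$ is locally a supersolution for large $\kappa$. This gives the density bound and replaces the viscous approximation.
- Any weak solution is a supersolution with the same mass as $\mu$, so it equals $\mu$. This replaces the superposition principle and the optimal synthesis.

One application of Schauder's theorem then finishes the proof.

The ingredients have known origins. Deducing uniqueness of a minimizer from its initial costate is classical [CS, Chapter 7], and was used for nonholonomic optimal transport by Agrachev and Lee [AL]. Integrating the difference of two semiconcave solutions goes back to Douglis and Kruzhkov, and underlies the $L^1$ theory of Lin and Tadmor [LT]. Evans's adjoint method [E] exploits the same duality. Derivatives of the value function with respect to the data are studied by Esteve-Yagüe and Zuazua [EZ]. Identifying a push-forward by perturbing an extremal formula is the device of Gangbo's proof of the polar factorization [G]. The fixed point scheme is the one in [C]. Our contribution is to combine these ideas in Lemma 5.1 and to derive the whole theorem from it.

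The paper is arranged as follows. Section 2 recalls the group structure, and Section 3 states the periodic result. Sections 4 and 5 treat the control problem and the continuity equation, with no periodicity assumption. Section 6 proves the periodic theorem and Section 7 the non periodic one. Appendix A contains a standard uniqueness argument, needed only to extend the conclusions from the solution we construct to every solution.

**Notations.** The symbols $|\cdot|$, $D$, $D^2$ and the word "Lipschitz" have their Euclidean meaning, and $D$, $D^2$ act on $x$. We write $U_r=\{x\in\mathbb R^3:|x|<r\}$. The push-forward of a measure $\nu$ by a map $\phi$ is $\phi\#\nu$. Absolutely continuous measures are identified with their densities.

For a compact metric space $Y$, the set $\mathcal P(Y)$ of probability measures carries the Kantorovich–Rubinstein distance $\mathbf d_1$, which induces narrow convergence. It is a compact convex subset of the dual of the Banach space of Lipschitz functions on $Y$.

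## 2. Preliminaries on the Heisenberg group

The group $\mathbb H^1$ (see [BLU]) is $\mathbb R^3$ with the product

$$
x\oplus y=(x_1+y_1,\;x_2+y_2,\;x_3+y_3-x_2y_1+x_1y_2).
$$

The inverse of $x$ is $-x$, and translations preserve the Lebesgue measure. The columns of $B$ are the left-invariant, divergence-free vector fields

$$
X_1=\partial_{x_1}-x_2\partial_{x_3},\qquad X_2=\partial_{x_2}+x_1\partial_{x_3}.
$$

We set $D_{\mathcal H}v=(X_1v,X_2v)=B^TDv$ and $\operatorname{div}_{\mathcal H}(v_1,v_2)=X_1v_1+X_2v_2$. For smooth $v$,

$$
\operatorname{div}_{\mathcal H}D_{\mathcal H}v=\operatorname{tr}(B^TD^2v\,B),\qquad \operatorname{tr}(B^TB)=2+x_1^2+x_2^2.
\tag{2.1}
$$

Differentiation shows that the solution of (1.2) is

$$
\gamma(s)=x\oplus\xi(s),\qquad \xi_i(s)=\int_t^s\alpha_i\,d\tau\quad(i=1,2),\qquad \xi_3(s)=\int_t^s(\xi_1\alpha_2-\xi_2\alpha_1)\,d\tau.
\tag{2.2}
$$

In particular, for a fixed control, $\gamma(s)$ is an affine function of $x$.

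### 2.1. Periodicity

The set $\mathbb Z^3$ is a subgroup of $\mathbb H^1$, and the translates $z\oplus Q$, $z\in\mathbb Z^3$, of $Q=[0,1)^3$ form a partition of $\mathbb H^1$. A function or a measure is *periodic* if it is invariant under all the maps $x\mapsto z\oplus x$, $z\in\mathbb Z^3$.

The quotient by these maps is a compact manifold $\mathbb T_{\mathcal H}$. We denote the projection by $\pi$, and we fix a distance $d$ inducing the topology of $\mathbb T_{\mathcal H}$.

Let $\mathcal P_{per}$ be the set of nonnegative periodic measures $m$ with $m(Q)=1$. We identify it with $\mathcal P(\mathbb T_{\mathcal H})$ through $m\mapsto\pi\#(m|_Q)$. For $\zeta\in C_c(\mathbb H^1)$, the map $m\mapsto\int\zeta\,dm$ is continuous on $\mathcal P_{per}$, because $\sum_z\zeta(z\oplus\cdot)$ is continuous and periodic.

## 3. Definitions, assumptions and main result

In the periodic case our hypotheses are the following.

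- **(H1)** $F$ and $G$ are continuous real functions on $\mathcal P_{per}\times\mathbb H^1$, periodic in $x$.
- **(H2)** $F[m]$ and $G[m]$ are of class $C^2$. For every $r$, their norms in $C^2(\overline U_r)$ are bounded uniformly in $m$.
- **(H3)** $m_0$ is a bounded, measurable, nonnegative periodic function with $\int_Qm_0\,dx=1$.

**Definition 3.1.** A periodic pair $(u,m)$ satisfying (1.1)-(iii) is a *solution* of (1.1) if:

1. $u$ is bounded and locally Lipschitz on $\mathbb H^1\times[0,T]$;
2. $m\in C([0,T];\mathcal P_{per})$, and the measures $m_t$ have densities bounded uniformly in $t\in[0,T]$;
3. (1.1)-(i) holds in the viscosity sense;
4. (1.1)-(ii) holds in the sense of distributions.

Let $\Gamma=AC([0,T];\mathbb H^1)$, with the uniform distance, and let $e_t(\gamma)=\gamma(t)$.

**Definition 3.2.** A pair $(u,m)\in C(\mathbb H^1\times[0,T])\times C([0,T];\mathcal P_{per})$ with $m(0)=m_0$ is a *mild solution* if $u$ is the value function of (1.2)–(1.3) and there is a nonnegative Borel measure $\eta$ on $\Gamma$ such that:

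1. $e_t\#\eta=m_t$ for every $t\in[0,T]$;
2. every $\gamma\in\operatorname{supp}\eta$ is an optimal trajectory for (1.2)–(1.3), starting from $\gamma(0)$ at time $0$.

Such a measure $\eta$ is called a *MFG equilibrium* for $m_0$.

**Theorem 3.1.** *Assume (H1)–(H3).*

*(i) System (1.1) has a solution.*

*(ii) Every solution $(u,m)$ is mild. Moreover, for a.e. $x$ there is a unique optimal trajectory $\gamma_x$ starting from $x$ at time $0$, and $m_t$ is the push-forward of $m_0$ by $x\mapsto\gamma_x(t)$.*

*(iii) If $DF[m]$ and $DG[m]$ are bounded on $\mathbb H^1$ uniformly in $m$, then $u\in W^{1,\infty}(\mathbb H^1\times[0,T])$.*

**Remark 3.1.** This statement contains [MMT1, Theorem 3.1]. That paper assumes $C^2$ bounds on all of $\mathbb R^3$, so (iii) gives the global Lipschitz regularity required in its definition of solution. We do not use its other assumptions, namely Hölder continuity of $D^2F$, Lipschitz dependence of $F$ on $m$, and continuity of $m_0$.

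The transport distance in [MMT1] is built from a cost that is bounded and tends to zero uniformly near the diagonal. Narrowly convergent sequences therefore converge for that distance. Hence the continuity assumed there implies (H1), and our solutions are continuous in time in the sense used there.

**Remark 3.2.** We state (H2) locally because a periodic $C^1$ function $f$ with bounded Euclidean gradient cannot depend on $x_3$. Indeed, differentiating $f(z\oplus x)=f(x)$ gives $(\partial_{x_1}f)(z\oplus x)=\partial_{x_1}f(x)+z_2\,\partial_{x_3}f(x)$ for every $z\in\mathbb Z^3$.

## 4. The optimal control problem

In Sections 4 and 5 the couplings are replaced by given functions, not necessarily periodic.

**Hypothesis 4.1.** The function $f$ is continuous on $\mathbb H^1\times[0,T]$, and $f(\cdot,t)$ and $g$ are of class $C^2$. There are constants $M$ and $M_r$ such that $|f|,|g|\le M$ everywhere and

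$$
|Df|+|D^2f|+|Dg|+|D^2g|\le M_r\quad\text{on }U_r\times[0,T],\text{ for every }r>0.
$$

With $\gamma$ given by (2.2), define

$$
J_t(x,\alpha)=\int_t^T\Big(\tfrac12|\alpha(s)|^2+f(\gamma(s),s)\Big)ds+g(\gamma(T)),\qquad u(x,t)=\inf_\alpha J_t(x,\alpha).
$$

Comparison with $\alpha=0$ gives $|u|\le M(T+1)$. It also shows that the infimum can be restricted to

$$
\mathcal A_t=\{\alpha:\ \|\alpha\|_{L^2(t,T)}^2\le4M(T+1)\},
$$

and that $\mathcal A_t$ contains every optimal control. By (2.2), there is $R=R(M,T)$ such that $|\xi(s)|\le R$ whenever $\alpha\in\mathcal A_t$.

For a bounded set $K$, introduce the compact set $\widehat K=\{x\oplus y:\ x\in\overline K,\ |y|\le R\}$. Since $\gamma(s)=x\oplus\xi(s)$ and $x=\gamma(s)\oplus(-\xi(s))$, for $\alpha\in\mathcal A_t$ and $s\in[t,T]$ we have

$$
x\in K\ \Longrightarrow\ \gamma(s)\in\widehat K,\qquad\qquad \gamma(s)\in K\ \Longrightarrow\ x\in\widehat K.
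\tag{4.1}
$$

Concatenation of controls gives the dynamic programming inequality

$$
u(x,t)\le\int_t^\tau\Big(\tfrac12|\alpha|^2+f(\gamma(s),s)\Big)ds+u(\gamma(\tau),\tau),\qquad t\le\tau\le T.
\tag{4.2}
$$

If $\alpha$ is optimal, equality holds and $\alpha|_{[\tau,T]}$ is optimal for $u(\gamma(\tau),\tau)$.

**Lemma 4.1.** *(i) An optimal control exists for every $(x,t)$.*

*(ii) Let $(f_n,g_n)$ satisfy Hypothesis 4.1 with a common constant $M$ and converge locally uniformly to $(f,g)$. Let $x_n\to x$, and let $\gamma_n$ be optimal from $(x_n,0)$ for the data $(f_n,g_n)$. Then a subsequence of $\gamma_n$ converges uniformly to an optimal trajectory for $u(x,0)$. If the optimal trajectory for $u(x,0)$ is unique, the whole sequence converges.*

*Proof.* Suppose that $\alpha_n\rightharpoonup\alpha$ in $L^2$. The corresponding curves $\xi^n$ in (2.2) are uniformly $\frac12$-Hölder continuous. Their first two components converge pointwise, hence uniformly, and the same then follows for the third. So the trajectories converge uniformly. Writing $J^n$ for the cost with data $(f_n,g_n)$, weak lower semicontinuity of the norm gives

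$$
J_t(x,\alpha)\le\liminf_n J^n_t(x_n,\alpha_n).
$$

For (i), apply this with fixed data and initial point to a weakly convergent minimizing sequence in $\mathcal A_t$. For (ii), apply it to a weakly convergent subsequence of the optimal controls. For every control $\beta$, the right-hand side is then at most $\lim_nJ_0^n(x_n,\beta)=J_0(x,\beta)$, so $\alpha$ is optimal. The last assertion follows by arguing on an arbitrary subsequence. ∎

### 4.1. Necessary conditions and uniqueness of optimal trajectories

**Proposition 4.1.** *Let $t<T$ and let $\alpha$ be optimal for $u(x,t)$.*

*(i) The control $\alpha$ is continuous. For $x\in U_r$, it is bounded by a constant depending only on $r$, $T$ and the constants in Hypothesis 4.1.*

*(ii) If $u(\cdot,t)$ is differentiable at $x$, then $\alpha$ is the only optimal control, and $\alpha(t)=-D_{\mathcal H}u(x,t)$.*

*Proof.* Let $\gamma$ be the trajectory of $\alpha$, and let $p$ solve the linear problem

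$$
-p'=Df(\gamma,s)+p_3\,(\alpha_2,-\alpha_1,0),\qquad p(T)=Dg(\gamma(T)).
\tag{4.3}
$$

Take $h\in\mathbb R^3$ and $\beta\in L^2(t,T;\mathbb R^2)$. By (2.2), the trajectory of $(x+\varepsilon h,\alpha+\varepsilon\beta)$ equals $\gamma+\varepsilon y+O(\varepsilon^2)$ uniformly, where

$$
y'=B(\gamma)\beta+(0,0,\;y_1\alpha_2-y_2\alpha_1),\qquad y(t)=h.
$$

Since $(p\cdot y)'=-Df(\gamma,s)\cdot y+B(\gamma)^Tp\cdot\beta$, we obtain

$$
\frac{d}{d\varepsilon}\Big|_{\varepsilon=0}J_t(x+\varepsilon h,\alpha+\varepsilon\beta)=p(t)\cdot h+\int_t^T\big(\alpha+B(\gamma)^Tp\big)\cdot\beta\,ds.
\tag{4.4}
$$

(i) For $h=0$, optimality and (4.4) give

$$
\alpha=-B(\gamma)^Tp.
\tag{4.5}
$$

Thus $\alpha$ has a continuous representative, which we always use. If $x\in U_r$, then $\gamma$ stays in $\widehat{U_r}$. The third equation in (4.3) bounds $p_3$. The first two equations and the $L^2$ bound on $\alpha$ then bound $p_1$ and $p_2$. Now (4.5) bounds $\alpha$.

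(ii) The function $J_t(\cdot,\alpha)-u(\cdot,t)$ is nonnegative and vanishes at $x$. Hence (4.4) with $\beta=0$ gives $p(t)=Du(x,t)$, and (4.5) gives the formula for $\alpha(t)$.

Substituting (4.5) in (1.2) and (4.3) produces a differential system for $(\gamma,p)$ whose right-hand side is locally Lipschitz in $(\gamma,p)$, uniformly in $s$. Every optimal control yields a solution of this system with the same initial value $(x,Du(x,t))$. By Gronwall's lemma these solutions coincide, and so do the controls. ∎

The full gradient $Du(x,t)$ determines all three components of $p(t)$. This is why the singularity of $BB^T$ causes no difficulty.

### 4.2. The value function and the Hamilton–Jacobi equation

We now turn to the problem

$$
-\partial_tu+\tfrac12|D_{\mathcal H}u|^2=f\quad\text{in }\mathbb H^1\times(0,T),\qquad u(\cdot,T)=g.
\tag{4.6}
$$

**Lemma 4.2.** *(i) The function $u$ is locally Lipschitz on $\mathbb H^1\times[0,T]$. If $Df$ and $Dg$ are bounded, then $u(\cdot,t)$ is globally Lipschitz, uniformly in $t$.*

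*(ii) For every $r$ there is $\kappa_r\ge0$ such that, for every $t$ and every Lipschitz function $\zeta\ge0$ with compact support in $U_r$,*

$$
\int D_{\mathcal H}u(x,t)\cdot D_{\mathcal H}\zeta(x)\,dx\ge-\kappa_r\int\zeta\,dx.
\tag{4.7}
$$

*(iii) The function $u$ solves (4.6) in the viscosity sense and almost everywhere.*

*Proof.* For $\alpha\in\mathcal A_t$, the affine map $x\mapsto x\oplus\xi(s)$ is $(1+R)$-Lipschitz and sends $U_r$ into $\widehat{U_r}$. Hence the first and second derivatives of $J_t(\cdot,\alpha)$ are bounded on $U_r$ by a constant $c_r$ independent of $t$ and $\alpha$. Taking the infimum over $\mathcal A_t$, we find that $u(\cdot,t)$ is $c_r$-Lipschitz on $U_r$ and that $u(\cdot,t)-\frac{c_r}2|\cdot|^2$ is concave there.

(i) If $Df$ and $Dg$ are bounded, the above bound on the first derivatives does not depend on $r$. For the regularity in time, take $x\in U_r$ and an optimal control in (4.2). By Proposition 4.1(i), both $|u(x,t)-u(\gamma(\tau),\tau)|$ and $|\gamma(\tau)-x|$ are at most $C(\tau-t)$, with $C$ independent of $x\in U_r$, $t$ and $\tau$. The local Lipschitz bound in space then gives $|u(x,t)-u(x,\tau)|\le C'(\tau-t)$.

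(ii) For small $\varepsilon$, the Euclidean mollification $u^\varepsilon$ of $u(\cdot,t)$ satisfies $D^2u^\varepsilon\le c_rI$ on $\operatorname{supp}\zeta$. By (2.1), $\operatorname{div}_{\mathcal H}D_{\mathcal H}u^\varepsilon\le\kappa_r:=c_r(2+r^2)$ there. Multiply by $\zeta$, integrate by parts and let $\varepsilon\to0$.

(iii) Let $0<t<T$, and let $\phi$ be differentiable at $(x,t)$. For $a\in\mathbb R^2$ set

$$
\Lambda(a)=\tfrac12|a|^2+a\cdot D_{\mathcal H}\phi(x,t)+\partial_t\phi(x,t)+f(x,t).
$$

Then $\min\Lambda=\partial_t\phi-\frac12|D_{\mathcal H}\phi|^2+f$, evaluated at $(x,t)$.

If $u-\phi$ has a local maximum at $(x,t)$, use a constant control $a$ in (4.2), divide by $\tau-t$ and let $\tau\downarrow t$. This gives $\Lambda(a)\ge0$ for every $a$. If $u-\phi$ has a local minimum, use an optimal control $\alpha$, which is continuous and gives equality in (4.2). This yields $\Lambda(\alpha(t))\le0$. These are the two viscosity inequalities.

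At points of differentiability of $u$ we may take $\phi=u$. By Rademacher's theorem, the equation therefore holds a.e. ∎

**Corollary 4.1.** *Let $S$ be the set of points $x$ for which $u(x,0)$ has exactly one optimal trajectory $\gamma_x$. The complement of $S$ is Lebesgue negligible, and $x\mapsto\gamma_x$ is continuous from $S$ to $\Gamma$.*

*Proof.* By Proposition 4.1(ii), $S$ contains all the points of differentiability of the locally Lipschitz function $u(\cdot,0)$. Continuity follows from Lemma 4.1(ii). ∎

## 5. The continuity equation

We keep Hypothesis 4.1 and the value function $u$. Given a nonnegative $m_0\in L^\infty(\mathbb H^1)$, we study

$$
\partial_t\rho-\operatorname{div}_{\mathcal H}(\rho\,D_{\mathcal H}u)=0\quad\text{in }\mathbb H^1\times(0,T),\qquad\rho_0=m_0.
\tag{5.1}
$$

A family $(\rho_t)_{t\in[0,T]}$ of nonnegative densities is called *admissible* if it is bounded on each ball, uniformly in $t$, and $t\mapsto\int\zeta\rho_t\,dx$ is continuous for every $\zeta\in C_c(\mathbb H^1)$. Set

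$$
\mathcal Lw=-\partial_tw+D_{\mathcal H}u\cdot D_{\mathcal H}w.
$$

A *solution* of (5.1) is an admissible family such that $\rho_0=m_0$ and $\iint(\mathcal Lw)\rho\,dx\,dt=0$ for every $w\in C_c^\infty(\mathbb H^1\times(0,T))$.

Let $\mu_t$ be the push-forward of $m_0$ by $x\mapsto\gamma_x(t)$, so that

$$
\int\zeta\,d\mu_t=\int\zeta(\gamma_x(t))\,m_0(x)\,dx,\qquad\zeta\in C_c(\mathbb H^1).
\tag{5.2}
$$

By (4.1), the last integrand vanishes outside a bounded set independent of $t$. Thus $\mu_t$ is locally finite and (5.2) is continuous in $t$. Clearly $\mu_0=m_0$.

**Theorem 5.1.** *(i) For every open ball $U$ there is $\kappa\ge0$ such that, for all $t\in[0,T]$, the measure $\mu_t$ has a density on $U$ bounded by $\|m_0\|_\infty e^{\kappa t}$.*

*(ii) The family $\mu$ solves (5.1).*

*(iii) Every solution $\rho$ of (5.1) satisfies $\mu_t\le\rho_t$ for all $t\in[0,T]$.*

We prove the theorem after the following lemma, which is the main step of the paper.

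**Lemma 5.1 (Comparison).** *Let $\rho$ be admissible and let $U$ be an open ball. Assume that*

$$
\int w(x,0)\,m_0(x)\,dx\le\int_0^T\!\!\int(\mathcal Lw)\,\rho\,dx\,dt
\tag{5.3}
$$

*for every Lipschitz function $w\ge0$ on $\mathbb H^1\times[0,T]$ whose support is a compact subset of $\widehat U\times[0,T)$. Then $\mu_t\le\rho_t$, as measures on $U$, for every $t\in[0,T]$.*

*Proof.* Fix a nonnegative $\varphi\in C_c^\infty(U\times(0,T))$. For $0<\lambda\le1$, the data $(f+\lambda\varphi,g)$ satisfy Hypothesis 4.1 with constants independent of $\lambda$. Let $u_\lambda$ be their value function, and put

$$
w_\lambda=\frac{u_\lambda-u}{\lambda}.
$$

Let $\gamma$ and $\gamma^\lambda$ be optimal for $u(x,t)$ and $u_\lambda(x,t)$, respectively. Using each one as a competitor in the other problem, we get

$$
0\le\int_t^T\varphi(\gamma^\lambda(s),s)\,ds\le w_\lambda(x,t)\le\int_t^T\varphi(\gamma(s),s)\,ds.
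\tag{5.4}
$$

The last integral vanishes for $t$ near $T$. By (4.1), it also vanishes for $x\notin\widehat U$. In view of Lemma 4.2(i), $w_\lambda$ is therefore allowed in (5.3).

Subtracting the Hamilton–Jacobi equations of $u_\lambda$ and $u$ gives

$$
\mathcal Lw_\lambda=\varphi-\tfrac\lambda2|D_{\mathcal H}w_\lambda|^2\le\varphi\qquad\text{a.e.}
$$

Since $\rho$ is a nonnegative density, (5.3) yields

$$
\int w_\lambda(x,0)\,m_0(x)\,dx\le\int_0^T\!\!\int\varphi\,\rho\,dx\,dt.
$$

Now take $t=0$ and $x\in S$. By Lemma 4.1(ii), $\gamma^\lambda\to\gamma_x$ uniformly as $\lambda\to0$. Hence (5.4) shows that $w_\lambda(x,0)\to\int_0^T\varphi(\gamma_x(s),s)\,ds$. Fatou's lemma and (5.2) give

$$
\int_0^T\!\!\int\varphi\,d\mu_t\,dt\le\int_0^T\!\!\int\varphi\,\rho\,dx\,dt.
$$

Choosing $\varphi(x,t)=\zeta(x)\theta(t)$, we obtain $\int\zeta\,d\mu_t\le\int\zeta\rho_t\,dx$ for a.e. $t$, for each nonnegative $\zeta\in C_c^\infty(U)$. Both sides are continuous in $t$, so the inequality holds for every $t\in[0,T]$. ∎

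*Proof of Theorem 5.1.* (i) Choose $r$ with $\widehat U\subset U_r$, and let $\kappa=\kappa_r$. For $w$ as in Lemma 5.1, inequality (4.7) gives

$$
\int_0^T\!\!\int(\mathcal Lw)\,e^{\kappa t}\,dx\,dt\ge-\int_0^T\!\!\int\partial_t\big(e^{\kappa t}w\big)\,dx\,dt=\int w(x,0)\,dx.
$$

Thus $\rho=\|m_0\|_\infty e^{\kappa t}$ satisfies (5.3), and the lemma applies.

(ii) By (i), $\mu$ is admissible. Fix $t\in(0,T)$. Since $\mu_t$ is absolutely continuous, $u(\cdot,t)$ is differentiable at $\gamma_x(t)$ for $m_0$-a.e. $x$. The restriction of $\gamma_x$ to $[t,T]$ is optimal. For such $x$, Proposition 4.1(ii) therefore shows that its control at time $t$ is $-D_{\mathcal H}u(\gamma_x(t),t)$. Hence, for $w\in C_c^\infty(\mathbb H^1\times(0,T))$,

$$
\frac d{dt}\int w(\gamma_x(t),t)\,m_0(x)\,dx=-\int\mathcal Lw(\cdot,t)\,d\mu_t.
$$

Differentiation under the integral is justified by (4.1) and Proposition 4.1(i). Integrating over $(0,T)$ gives the equation.

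(iii) A solution $\rho$ satisfies (5.3) with equality for every smooth $w$ with compact support in $\mathbb H^1\times[0,T)$. To see this, multiply $w$ by a time cutoff vanishing near $0$ and use the continuity of $\rho$ at $t=0$.

The equality extends to Lipschitz $w$ with such support. Indeed, set $w(x,t)=w(x,0)$ for $t<0$ and mollify. The functions converge uniformly, their derivatives converge a.e. and boundedly, and $\rho$ and $D_{\mathcal H}u$ are locally bounded. Lemma 5.1 now applies on every ball. ∎

## 6. Proof of Theorem 3.1

Let $\mathcal C=C([0,T];\mathcal P_{per})$. For $m\in\mathcal C$, the data

$$
f(x,t)=F[m_t](x),\qquad g=G[m_T]
\tag{6.1}
$$

satisfy Hypothesis 4.1 with constants independent of $m$. Denote by $u^m$, $\gamma^m_x$ and $\mu^m$ the corresponding objects of Sections 4 and 5.

By (2.2) and (H1), $J_t(z\oplus x,\alpha)=J_t(x,\alpha)$ for $z\in\mathbb Z^3$. Hence $u^m$ is periodic, $\gamma^m_{z\oplus x}=z\oplus\gamma^m_x$, and $\mu^m_t$ is periodic. For a Borel set $A\subset Q$,

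$$
\mu^m_t(A)=\sum_{z\in\mathbb Z^3}\int_Q\mathbf 1_A\big(z\oplus\gamma^m_x(t)\big)\,m_0(x)\,dx=\int_Q\mathbf 1_{\pi(A)}\big(\pi(\gamma^m_x(t))\big)\,m_0(x)\,dx.
$$

So $\mu^m_t\in\mathcal P_{per}$. As a measure on $\mathbb T_{\mathcal H}$, it is the push-forward of $m_0|_Q$ by $x\mapsto\pi(\gamma^m_x(t))$. Consequently, for $m,m'\in\mathcal C$,

$$
\mathbf d_1(\mu^m_t,\mu^{m'}_s)\le\int_Qd\big(\pi(\gamma^m_x(t)),\pi(\gamma^{m'}_x(s))\big)\,m_0(x)\,dx.
\tag{6.2}
$$

*Proof of (i).* We apply Schauder's theorem to $m\mapsto\mu^m$, in the following form: a continuous map from a nonempty closed convex subset of a Banach space into itself has a fixed point if its range is relatively compact.

The curves $\gamma^m_x$ with $x\in Q$ stay in $\widehat Q$, where $\pi$ is uniformly continuous. By Proposition 4.1(i), they are Lipschitz uniformly in $x$ and $m$. Thus (6.2) with $m'=m$ shows that the curves $\mu^m$ are equicontinuous. By the Ascoli–Arzelà theorem, they form a relatively compact subset of $\mathcal C$.

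Let $m^n\to m$ in $\mathcal C$. Since $F$ and $G$ are uniformly continuous on each compact set $\mathcal P_{per}\times\overline U_r$, the data (6.1) converge locally uniformly. By Corollary 4.1 and Lemma 4.1(ii), $\gamma^{m^n}_x\to\gamma^m_x$ uniformly on $[0,T]$ for a.e. $x$. Then (6.2) with $s=t$ and dominated convergence give $\mu^{m^n}\to\mu^m$ in $\mathcal C$.

There is therefore $m\in\mathcal C$ with $m=\mu^m$. Its density is locally bounded by Theorem 5.1(i), hence bounded by periodicity. By Lemma 4.2 and Theorem 5.1(ii), $(u^m,m)$ is a solution.

*Proof of (ii).* Every solution $(u,m)$ satisfies

$$
u=u^m,\qquad m=\mu^m.
$$

For the solution just found, this holds by construction. In general, the first identity follows from Proposition A.1. Theorem 5.1(iii) then gives $\mu^m_t\le m_t$, and equality follows because both measures are periodic with mass one on $Q$.

Let $\eta$ be the push-forward of $m_0$ by $x\mapsto\gamma^m_x$, which is measurable by Corollary 4.1. Then $e_t\#\eta=\mu^m_t=m_t$. The measure $\eta$ is concentrated on the set of all optimal trajectories starting at time $0$. This set is closed in $\Gamma$ by Lemma 4.1(ii), so it contains $\operatorname{supp}\eta$. Thus $(u,m)$ is mild and has the stated representation.

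*Proof of (iii).* By Lemma 4.2(i), $u=u^m$ is globally Lipschitz in $x$, uniformly in $t$. It is Lipschitz in $t$ uniformly for $x\in Q$, hence uniformly for all $x$ by periodicity. It is also bounded. ∎

## 7. The non periodic case

Let $\mathcal P_1$ be the space of probability measures on $\mathbb R^3$ with finite first moment, with the Euclidean distance $\mathbf d_1$. We now assume the following.

- **(H1′)** $F$ and $G$ are continuous real functions on $\mathcal P_1\times\mathbb R^3$.
- **(H2′)** The norms of $F[m]$ and $G[m]$ in $C^2(\mathbb R^3)$ are bounded uniformly in $m$.
- **(H3′)** $m_0$ is a bounded probability density with compact support.

These conditions follow from those of [MMT1, Theorem 7.1]. Solutions and mild solutions are defined as in Section 3, with $\mathcal P_1$ in place of $\mathcal P_{per}$ and without periodicity.

**Theorem 7.1.** *Under (H1′)–(H3′), conclusions (i) and (ii) of Theorem 3.1 hold. Moreover, there is a constant $C$ such that every solution satisfies*

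$$
|Du|\le C,\qquad|\partial_tu|\le C(1+x_1^2+x_2^2)\qquad\text{a.e.}
\tag{7.1}
$$

*Proof.* For $m\in C([0,T];\mathcal P_1)$, the data (6.1) satisfy Hypothesis 4.1 with constants independent of $m$. Let $K=\operatorname{supp}m_0$. By (4.1), each $\mu^m_t$ is a probability measure on the fixed compact set $\widehat K$.

Replace $Q$, $\mathbb T_{\mathcal H}$, $\pi$ and $d$ by $K$, $\widehat K$, the identity and the Euclidean distance. Then (6.2) holds by (5.2), and the fixed point argument of Section 6 applies unchanged in $C([0,T];\mathcal P(\widehat K))$. The density of the fixed point is locally bounded and supported in $\widehat K$, hence bounded. This proves existence.

The proof of (ii) is also unchanged. The inequality $\mu^m_t\le m_t$ is now an equality because both sides are probability measures.

Finally, the first estimate in (7.1) comes from Lemma 4.2(i), and the second follows from the first and from (4.6). ∎

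**Remark 7.1.** The regularity (7.1) is the one established in the proof of [MMT1, Theorem 7.1]. Read literally, [MMT1, Definition 7.1] carries over from the periodic case the condition $u\in W^{1,\infty}(\mathbb R^3\times[0,T])$. That condition has to be understood locally, since global Lipschitz continuity in time can fail.

For example, take $F=0$ and $G=\sin x_3$. By Proposition A.1, $u$ must be the value function. Starting from $x^n=(n,0,0)$ at time $T-n^{-2}$ with the constant control $(0,-n)$, we get

$$
u(x^n,T-n^{-2})-u(x^n,T)\le\tfrac12-\sin1<0\qquad\text{for all large }n.
$$

Hence $u$ is not even uniformly continuous.

## Appendix A. On uniqueness for the Hamilton–Jacobi equation

The following result is standard; more general ones, also based on convexity, are in [DL]. We include a proof to keep the paper self-contained.

**Proposition A.1.** *Under Hypothesis 4.1, problem (4.6) has at most one viscosity solution that is bounded and locally Lipschitz on $\mathbb H^1\times[0,T]$.*

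*Proof.* Let $v_1$ and $v_2$ be two such solutions, and set

$$
\psi(x,t)=-\log(1+|x|^2)-\frac1t-(M+3)(T+1-t).
$$

Since $|D_{\mathcal H}\psi|\le2$, we have $-\partial_t\psi+\frac12|D_{\mathcal H}\psi|^2\le f-1$. Also $\psi(\cdot,T)\le g$. Fix $\theta\in(0,1)$. By convexity of the Hamiltonian and smoothness of $\psi$, the function $v=(1-\theta)v_1+\theta\psi$ is a viscosity subsolution with right-hand side $f-\theta$, and $v(\cdot,T)\le g$.

Suppose that $\delta:=\sup(v-v_2)>0$, and write $y=(x,t)$. The function $v$ is bounded above and tends to $-\infty$ as $|x|\to\infty$ or $t\to0$. Hence

$$
v(y)-v_2(y')-\frac{|y-y'|^2}{2\varepsilon}
$$

attains a maximum, at least $\delta$, at some point $(y_\varepsilon,y'_\varepsilon)$. The points $y_\varepsilon$ stay in a compact subset of $\mathbb H^1\times(0,T]$, and $y_\varepsilon-y'_\varepsilon\to0$ as $\varepsilon\to0$. Comparing with the value at $(y_\varepsilon,y_\varepsilon)$ and using the local Lipschitz continuity of $v_2$, we see that $q_\varepsilon=(y_\varepsilon-y'_\varepsilon)/\varepsilon$ is bounded.

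Along a subsequence, $y_\varepsilon,y'_\varepsilon\to\bar y=(\bar x,\bar t)$ and $q_\varepsilon\to(p,a)\in\mathbb R^3\times\mathbb R$. Since $(v-v_2)(\bar y)\ge\delta$, we have $0<\bar t<T$. Passing to the limit in the two viscosity inequalities gives

$$
f(\bar y)\le-a+\tfrac12|B(\bar x)^Tp|^2\le f(\bar y)-\theta,
$$

a contradiction. Thus $v\le v_2$. Letting $\theta\to0$ gives $v_1\le v_2$ for $t>0$, and at $t=0$ by continuity. Exchanging $v_1$ and $v_2$ concludes the proof. ∎

## References

[AMMT] Y. Achdou, P. Mannucci, C. Marchi, N. Tchou, *Deterministic mean field games with control on the acceleration*, NoDEA 27 (2020); arXiv:1908.03330.

[AL] A. Agrachev, P. Lee, *Optimal transportation under nonholonomic constraints*, Trans. Amer. Math. Soc. 361 (2009); arXiv:0710.0408.

[AGS] L. Ambrosio, N. Gigli, G. Savaré, *Gradient Flows in Metric Spaces and in the Space of Probability Measures*, Birkhäuser, 2005.

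[BLU] A. Bonfiglioli, E. Lanconelli, F. Uguzzoni, *Stratified Lie Groups and Potential Theory for their Sub-Laplacians*, Springer, 2007.

[CC] P. Cannarsa, R. Capuani, *Existence and uniqueness for mean field games with state constraints*, in PDE Models for Multi-Agent Phenomena, Springer INdAM Ser. 28, 2018.

[CM] P. Cannarsa, C. Mendico, *Mild and weak solutions of Mean Field Games problem for linear control systems*, arXiv:1907.02654.

[CS] P. Cannarsa, C. Sinestrari, *Semiconcave Functions, Hamilton–Jacobi Equations, and Optimal Control*, Birkhäuser, 2004.

[C] P. Cardaliaguet, *Notes on Mean Field Games*, from P.-L. Lions' lectures at the Collège de France.

[CH] P. Cardaliaguet, S. Hadikhanloo, *Learning in mean field games: the fictitious play*, ESAIM Control Optim. Calc. Var. 23 (2017); arXiv:1507.06280.

[CCS] E. Carlini, V. Coscetti, F. J. Silva, *First-order mean field games with time-measurable and $C^{1,1}$ Hamiltonians: analysis and approximation*, arXiv:2610.28335.

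[CMMT] A. Cutrì, P. Mannucci, C. Marchi, N. Tchou, *The continuity equation in the Heisenberg-periodic case: a representation formula and an application to Mean Field Games*, arXiv:2406.02145.

[DL] F. Da Lio, O. Ley, *Uniqueness results for convex Hamilton–Jacobi equations under $p>1$ growth conditions on data*, arXiv:0810.1435.

[EZ] C. Esteve-Yagüe, E. Zuazua, *Differentiability with respect to the initial condition for Hamilton–Jacobi equations*, arXiv:2110.11845.

[E] L. C. Evans, *Adjoint and compensated compactness methods for Hamilton–Jacobi PDE*, Arch. Ration. Mech. Anal. 197 (2010), 1053–1088.

[G] W. Gangbo, *An elementary proof of the polar factorization of vector-valued functions*, Arch. Ration. Mech. Anal. 128 (1994), 381–399.

[GS] J. Gianatti, F. J. Silva, *Approximation of deterministic mean field games with control-affine dynamics*, arXiv:2212.09854.

[HMC] M. Huang, R. P. Malhamé, P. E. Caines, *Large population stochastic dynamic games: closed-loop McKean–Vlasov systems and the Nash certainty equivalence principle*, Commun. Inf. Syst. 6 (2006), 221–251.

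[LL] J.-M. Lasry, P.-L. Lions, *Mean field games*, Jpn. J. Math. 2 (2007), 229–260.

[LT] C.-T. Lin, E. Tadmor, *$L^1$-stability and error estimates for approximate Hamilton–Jacobi solutions*, Numer. Math. 87 (2001), 701–735.

[MMMT] P. Mannucci, C. Marchi, C. Mariconda, N. Tchou, *Non-coercive first order Mean Field Games*, J. Differential Equations 269 (2020); arXiv:1811.12710.

[MMT1] P. Mannucci, C. Marchi, N. Tchou, *First order Mean Field Games in the Heisenberg group: periodic and non periodic case*, arXiv:2010.09279, version of October 2020.

[MMT2] P. Mannucci, C. Marchi, N. Tchou, *Non coercive unbounded first order Mean Field Games: the Heisenberg example*, J. Differential Equations 309 (2022); arXiv:2112.15332.
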